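\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Col}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Schur coefficients of claw-free graphs via Kempe chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stanley--Gasharov conjecture, that the chromatic symmetric function $X_G$ of a claw-free graph is Schur positive, was recently disproved. We ask for which partitions $\lambda$ the coefficient of $s_\lambda$ is nevertheless nonnegative for every claw-free $G$. We prove that this holds for every large $\lambda\vdash n$ in which no three parts lie within $\epsilon n$ of each other, and for every $\lambda$ with $k$ parts whose gaps are at least $50k\lambda_1^{3/4}(\log 2\lambda_1)^{1/4}$. It fails when a part is repeated at least four times and is slightly separated from the other parts. This decides the question for typical shapes: the conjecture is false for almost all partitions of $n$, but true for almost all partitions of $n$ with at most $n^{1/16-\epsilon}$ parts.
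\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A function $\kappa:V\to\NN$ is a \emph{proper coloring} if it takes different values on adjacent vertices. The graph $G$ is \emph{claw-free} if no vertex has three pairwise nonadjacent neighbors.

\begin{defn}[\cite{stanley95}]
The \emph{chromatic symmetric function} of $G$ is
\[
X_G=\sum_{\kappa\text{ proper}}\ \prod_{v\in V}x_{\kappa(v)}.
\]
\end{defn}

We write $[s_\lambda]X_G$ and $[m_\lambda]X_G$ for its coefficients in the Schur and monomial bases of the ring $\Lambda$ of symmetric functions. Claw-free incomparability graphs are Schur positive by a theorem of Gasharov \cite{gasharov}, and even $e$-positive by a theorem of Hikita \cite{hikita}. The Stanley--Gasharov conjecture \cite{stanley98} predicted Schur positivity for all claw-free graphs. In 2026 Matherne and Morales \cite{MM} and Prajapati \cite{prajapati} found claw-free graphs with $[s_{(3,3,3,3)}]X_G<0$, and Wang, Zhang and Zhao \cite{WZZ} gave infinite families of counterexamples. This leaves the problem of deciding for which shapes the conjecture was right.

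\begin{defn}
A partition $\lambda$ is \emph{good} if $[s_\lambda]X_G\ge 0$ for every claw-free graph $G$, and \emph{bad} otherwise.
\end{defn}

Questions of this kind, for all graphs and for restricted classes, were raised by Kravitz \cite{kravitz}. The shapes whose Schur coefficient is nonnegative for \emph{all} graphs are exactly the hooks \cite{kaliszewski,hooks}. For claw-free graphs, Prajapati verified by computer that all partitions of size at most $11$ are good. The strongest general result we know of is that of Bayer, Castellano and Celano \cite{BCC}, who proved that the shapes $(\lambda_1,\lambda_2,1,\dots,1)$ are good. Our first theorem allows any number of long rows.

\begin{thm}[cf. Theorem~\ref{thm:gaps}]\label{thm:A}
Let $\lambda$ have $k\ge 2$ parts. If
\[
\lambda_i-\lambda_{i+1}\ge 50\,k\,\lambda_1^{3/4}(\log 2\lambda_1)^{1/4}\qquad\text{for }1\le i<k,
\]
then $\lambda$ is good.
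\end{thm}

The proof, in Section~\ref{sec:gaps}, divides the colorings of $G$ into orbits of commuting involutions. Each involution exchanges two colors along a short path, and the paths are chosen at random so that they do not touch. This writes $[s_\lambda]X_G$ as a sum of products of ballot numbers, almost all of which are positive. In Section~\ref{sec:pairs} we show that rows may also be close or equal, provided that they come together only in pairs.

\begin{thm}[cf. Theorem~\ref{thm:pairs}]\label{thm:B}
For each $\epsilon>0$ there is an $n_0$ such that every $\lambda\vdash n\ge n_0$ with $\lambda_i-\lambda_{i+2}\ge\epsilon n$ for $1\le i\le \ell(\lambda)-2$ is good.
\end{thm}

In both theorems we also find when the coefficient vanishes: $[s_\lambda]X_G>0$ if and only if $G$ has a proper coloring with color classes of sizes $\lambda_1,\lambda_2,\dots$. Four rows coming together is a real obstruction, as we show in Section~\ref{sec:negative} by moving the known counterexample into other shapes.

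\begin{thm}[cf. Theorem~\ref{thm:bad}]\label{thm:C}
Suppose that $\lambda_{p+1}=\dots=\lambda_{p+r}$ with $r\ge4$, that $\lambda_{p+r}-\lambda_{p+r+1}\ge3$, and that either $p=0$ or $\lambda_p-\lambda_{p+1}\ge7$. Then $\lambda$ is bad.
\end{thm}

Applying the last two theorems to the dilations $N\mu=(N\mu_1,N\mu_2,\dots)$ of a fixed partition gives the following.

\begin{cor}\label{cor:rays}
If no part of $\mu$ occurs more than twice, then $N\mu$ is good for all large $N$. If some part occurs at least four times, then $N\mu$ is bad for all $N\ge7$.
\end{cor}

\begin{ex}
For large $N$ the shapes $(4N,3N,2N,N)$ and $(2N,2N,N,N)$ are good, while $(N,N,N,N)$ and $(2N,N,N,N,N)$ are bad.
\end{ex}

In Section~\ref{sec:random} we deduce the answer for a typical shape.

\begin{thm}\label{thm:D}
Fix $\epsilon>0$, let $1\le k=k(n)\le n$, and choose $\lambda$ uniformly among the partitions of $n$ with at most $k$ parts. As $n\to\infty$:
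\begin{enumerate}[(a)]
\item if $k\le n^{1/16-\epsilon}$, then $\lambda$ is good with probability tending to $1$;
\item if $k\ge n^{3/7+\epsilon}$, then $\lambda$ is bad with probability tending to $1$.
\end{enumerate}
In particular, almost all partitions of $n$ are bad.
\end{thm}

We do not classify all good partitions. Corollary~\ref{cor:rays} leaves open the $\mu$ whose largest multiplicity is exactly three, and Theorem~\ref{thm:D} leaves open the range of $k$ between its two exponents.

\section{Kempe chains}\label{sec:kempe}

From now on $G$ is a claw-free graph on $n$ vertices, $\lambda\vdash n$ has $k$ parts, and \emph{coloring} means proper coloring with colors in $\{1,\dots,k\}$. The \emph{weight} of a coloring is the vector of sizes of its color classes. For $\mu\in\ZZ^k$, let $\Col(\mu)$ be the set of colorings of weight $\mu$. Thus $|\Col(\lambda)|=[m_\lambda]X_G$.

For $i<j$, the \emph{root} $\alpha_{ij}\in\ZZ^k$ has $1$ in position $i$, $-1$ in position $j$, and $0$ elsewhere. Let $\Phi$ be the set of all $K=\binom k2$ roots. If $S$ is a set or list of roots, we write $\lambda+S$ for $\lambda+\sum_{\alpha\in S}\alpha$. The bialternant formula \cite[I.3]{macdonald} gives
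\begin{equation}\label{eq:alternant}
[s_\lambda]X_G=[x^\lambda]\,X_G(x_1,\dots,x_k)\prod_{\alpha\in\Phi}(1-x^{-\alpha})=\sum_{S\subseteq\Phi}(-1)^{|S|}\,|\Col(\lambda+S)|.
\end{equation}

\subsection{Switching}

\begin{defn}
Let $\alpha=\alpha_{ij}$. An \emph{$\alpha$-chain} of a coloring is a connected component of the subgraph induced by the vertices of colors $i$ and $j$. To \emph{switch} the chain is to exchange these two colors on it. An \emph{$\alpha$-class} is an equivalence class of colorings under switching $\alpha$-chains.
\end{defn}

Since $G$ is claw-free, a vertex has at most two neighbors of any one color. So every chain is a path or an even cycle. A chain with an odd number of vertices is called \emph{odd}. It is \emph{positive} if it has one more vertex of color $i$ than of color $j$, and \emph{negative} otherwise. Switching a negative chain adds $\alpha$ to the weight, and switching a positive chain subtracts $\alpha$.

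Consider an $\alpha$-class whose members have $b$ odd chains and $e$ other chains. For $\sigma\equiv b\pmod 2$, the number of its members whose weight satisfies $\mu_i-\mu_j=\sigma$ is $2^e\beta(b,\sigma)$, where $\beta(b,\sigma)=\binom{b}{(b+\sigma)/2}$. We have
\begin{equation}\label{eq:ratio}
\beta(b,\sigma+2)=\frac{b-\sigma}{b+\sigma+2}\,\beta(b,\sigma)\qquad(\sigma\ge-b).
\end{equation}
The next lemma is the switching argument of Stanley \cite{stanley98}; for the counting form see \cite{LLYZ}.

\begin{lem}\label{lem:nice}
$|\Col(\lambda+S)|\le|\Col(\lambda)|$ for every $S\subseteq\Phi$. In particular, $[s_\lambda]X_G=0$ if $\Col(\lambda)$ is empty.
\end{lem}

\begin{proof}
By \eqref{eq:ratio}, $|\Col(\mu+\alpha_{ij})|\le|\Col(\mu)|$ whenever $\mu_i\ge\mu_j$. Hence $|\Col(\mu)|$ is a weakly decreasing function of the partition $\mu$ in dominance order. If $\lambda+S$ has no negative entry, its decreasing rearrangement dominates $\lambda$. The last claim follows from \eqref{eq:alternant}.
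\end{proof}

\subsection{Short chains}

Given a positive integer $L$, call a chain \emph{short} if it has at most $L$ vertices. Let $U_\alpha(\kappa)$ and $D_\alpha(\kappa)$ be the numbers of short positive and short negative $\alpha$-chains of $\kappa$. For $R\subseteq V$, let $N[R]$ consist of $R$ and all neighbors of its vertices. If $G$ has a coloring, then its degrees are at most $2(k-1)$, so
\begin{equation}\label{eq:nbhd}
|N[R]|\le 2k|R|.
\end{equation}
Part (a) below is the usual count of short alternating paths, as in \cite{HK}.

\begin{lem}\label{lem:short}
Let $\kappa\in\Col(\mu)$ and $\alpha=\alpha_{ij}$.
\begin{enumerate}[(a)]
\item $U_\alpha(\kappa)-D_\alpha(\kappa)\ge\mu_i-\mu_j-(\mu_i+\mu_j)/L$.
\item Switching one short chain, for any root, changes each of $U_\alpha$, $D_\alpha$ and the number of odd $\alpha$-chains by at most $2kL$.
\end{enumerate}
\end{lem}

\begin{proof}
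The positive chains outnumber the negative ones by $\mu_i-\mu_j$, and at most $(\mu_i+\mu_j)/L$ chains are not short. This proves (a). For (b), let $R$ be the switched chain. The $\alpha$-chains disjoint from $N[R]$ are the same before and after the switch, and in either coloring at most $|N[R]|\le2kL$ chains meet $N[R]$.
\end{proof}

\section{Partitions with large gaps}\label{sec:gaps}

\subsection{Commuting switches}

Switches for two roots with a common index need not commute. We now select, in a way that is unaffected by the switches themselves, a family of chains for which they do. Fix $L$ and a linear order on $V$.

\begin{defn}
A \emph{mark} is a pair $(v,\alpha)\in V\times\Phi$. Its \emph{region} in a coloring $\kappa$ is $\{v\}$ if $v$ lies in no $\alpha$-chain. Otherwise it is the set of vertices at distance less than $L$ from $v$ within the $\alpha$-chain of $v$. The mark is a \emph{candidate} if $v$ is the least vertex of a short odd $\alpha$-chain; its region is then that chain.
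\end{defn}

Suppose that $(v,\alpha_{ij})$ has region $R$ in $\kappa$, and that $\kappa'$ agrees with $\kappa$ on $N[R]$. Then the region in $\kappa'$ is also $R$, because a breadth-first search for it inspects only vertices of $N[R]$. The mark is a candidate exactly when $v$ has color $i$ or $j$, no vertex of $N[R]\setminus R$ has color $i$ or $j$, $|R|$ is odd and at most $L$, and $v=\min R$. So it is a candidate in both colorings or in neither.

Say that regions $R$ and $R'$ \emph{touch} if $R\cap N[R']\ne\emptyset$. This relation is symmetric.

\begin{defn}
Let $M$ be a set of marks. A mark in $M$ is \emph{active} in $\kappa$ if it is a candidate and its region touches the region of no other mark in $M$. Let $u_\alpha(\kappa)$ and $d_\alpha(\kappa)$ be the numbers of active marks $(v,\alpha)$ whose chains are positive and negative, respectively, and put
\[
w_\alpha(\kappa)=1-\frac{d_\alpha(\kappa)}{u_\alpha(\kappa)+1}.
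\]
\end{defn}

\begin{prop}\label{prop:ballot}
For every $L$ and every set $M$ of marks,
\begin{equation}\label{eq:ballot}
[s_\lambda]X_G=\sum_{S\subseteq\Phi}(-1)^{|S|}\sum_{\substack{\kappa\in\Col(\lambda+S)\\ u_\alpha(\kappa)=0\text{ for all }\alpha\in S}}\ \prod_{\alpha\notin S}w_\alpha(\kappa).
\end{equation}
\end{prop}

\begin{proof}
Switch the chain of an active mark. That mark remains a candidate with the same region. If $R$ is the region of another mark in $M$, the colors on $N[R]$ do not change. Hence all marks in $M$ keep their regions, the same marks are candidates, and the same marks are active.

The active chains are disjoint, so the colorings of $G$ fall into orbits, each obtained from one coloring by switching arbitrary subsets of its active chains. Consider an orbit with $b_\alpha=u_\alpha+d_\alpha$ active marks for the root $\alpha$. Its generating function is $x^\nu\prod_\alpha(1+x^{-\alpha})^{b_\alpha}$, where $\nu$ is the weight of the member in which all active chains are positive. Substitute this in \eqref{eq:alternant}, and expand the factor belonging to each $\alpha$ by
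\[
(1-y)(1+y)^b=\sum_{d=0}^b\binom bd\Bigl(1-\frac{d}{b-d+1}\Bigr)y^d\;-\;y\cdot y^b .
\]
Let $S$ be the set of roots for which the last term is chosen. The resulting contributions to the coefficient of $x^\lambda$ come from the members of the orbit with weight $\lambda+S$ and with $d_\alpha=b_\alpha$ for $\alpha\in S$. Each contributes $(-1)^{|S|}\prod_{\alpha\notin S}w_\alpha$.
\end{proof}

\subsection{Random marks}

Let $k\ge2$, and put $m=\lambda_1$ and $g=\min_{i<k}(\lambda_i-\lambda_{i+1})$. Assume that $g\ge4k$. Set
\[
L=\Bigl\lceil\frac{8m}{g}\Bigr\rceil,\qquad p=\frac{g^2}{2^{12}k^2m^2},\qquad \gamma=\frac{g^4}{2^{21}k^2m^3}.
\]
Since $m\ge(k-1)g$, we have $k\le L\le9m/g$. Form $M$ by including each mark independently with probability $p$.

\begin{lem}\label{lem:random-marks}
For all $S\subseteq\Phi$, $\kappa\in\Col(\lambda+S)$ and $\alpha\in\Phi$,
\[
\PP\bigl(u_\alpha(\kappa)\le d_\alpha(\kappa)\bigr)\le2e^{-\gamma}.
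\]
\end{lem}

\begin{proof}
Let $\alpha=\alpha_{ij}$ and $\mu=\lambda+S$. The entries of $\mu$ and $\lambda$ differ by less than $k$, so $\mu_i-\mu_j\ge g/2$ and $\mu_i+\mu_j\le2m$. Lemma~\ref{lem:short}(a) gives $U_\alpha-D_\alpha\ge g/4$.

Let $\mathcal A$ be the set of candidates of $\kappa$ with root $\alpha$. Their regions are distinct $\alpha$-chains, so no two of them touch, and they have at most $2m$ vertices in total. Call a member of $\mathcal A$ \emph{blocked} if its region touches the region of a mark in $M\setminus\mathcal A$. A member of $\mathcal A$ is active exactly when it lies in $M$ and is not blocked.

For a mark $t\notin\mathcal A$, let $c_t$ be the number of members of $\mathcal A$ whose regions touch that of $t$. A region has fewer than $2L$ vertices, so $c_t\le4kL$ by \eqref{eq:nbhd}. A given vertex $v$ lies in the regions of the $K$ marks at $v$. Any other mark whose region contains $v$ has one of the $k-1$ roots involving $\kappa(v)$, and sits at one of at most $2L$ vertices along the corresponding chain. So $v$ lies in at most $K+2kL\le3kL$ regions. Using \eqref{eq:nbhd} again,
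\[
\sum_tc_t\le2m\cdot2k\cdot3kL\le108\,k^2m^2/g .
\]
The number of blocked candidates is at most $Z=\sum_{t\in M\setminus\mathcal A}c_t$, and $\EE Z\le g/32$. Since $e^y-1\le2y$ for $0\le y\le1$, we have $\EE\,e^{Z/(4kL)}\le e^{2\EE Z/(4kL)}$. Therefore
\[
\PP(Z\ge g/8)\le e^{-g/(64kL)}\le e^{-g^2/(576km)}\le e^{-\gamma}.
\]

Now condition on a value of $M\setminus\mathcal A$ with $Z<g/8$. Let $U$ and $D$ count the unblocked positive and negative members of $\mathcal A$, so that $U-D\ge g/8$ and $U+D\le2m$. Then $u_\alpha$ and $d_\alpha$ are independent binomial variables with parameters $(U,p)$ and $(D,p)$. For $\theta=g/(32m)$ we have $e^{\pm\theta}-1\le\pm\theta+\theta^2$, so the conditional probability that $u_\alpha\le d_\alpha$ is at most
\[
\EE\,e^{\theta(d_\alpha-u_\alpha)}\le\exp\bigl(-p\theta(U-D)+p\theta^2(U+D)\bigr)\le\exp\Bigl(-\frac{pg^2}{512m}\Bigr)=e^{-\gamma}.\qedhere
\]
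\end{proof}

\begin{thm}\label{thm:gaps}
Let $\lambda$ have $k\ge2$ parts, with $\lambda_i-\lambda_{i+1}\ge50k\lambda_1^{3/4}(\log2\lambda_1)^{1/4}$ for $1\le i<k$. Then every claw-free graph $G$ satisfies
\[
[s_\lambda]X_G\ \ge\ \tfrac12\,(2\lambda_1)^{-\binom k2}\,[m_\lambda]X_G .
\]
\end{thm}

\begin{proof}
The hypothesis gives $g\ge4k$. Since $50^4\ge2^{22}$, it also gives $\gamma\ge2k^2\log2m\ge4K\log2m$. Take expectations in \eqref{eq:ballot}. For every coloring occurring there we have $u_\alpha+d_\alpha\le2m$. So $|w_\alpha|\le2m$ always, and $w_\alpha\ge1/(2m)$ when $u_\alpha>d_\alpha$.

By Lemma~\ref{lem:random-marks}, each $\kappa\in\Col(\lambda)$ contributes at least $(2m)^{-K}-4Ke^{-\gamma}(2m)^K$ to the expectation of the term $S=\emptyset$. If $S\ne\emptyset$, a coloring in $\Col(\lambda+S)$ contributes only when $u_\alpha=0$ for all $\alpha\in S$. Its expected contribution is therefore at most $2e^{-\gamma}(2m)^K$ in absolute value. By Lemma~\ref{lem:nice},
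\[
[s_\lambda]X_G\ge|\Col(\lambda)|\Bigl((2m)^{-K}-(4K+2^{K+1})\,e^{-\gamma}(2m)^K\Bigr).
\]
Finally, $4K+2^{K+1}\le2^{K+2}\le\frac12(2m)^{2K}$ and $e^{-\gamma}\le(2m)^{-4K}$.
\end{proof}

\section{Partitions with close pairs of parts}\label{sec:pairs}

When two parts are equal, the positive chains for the corresponding root no longer outnumber the negative ones, and a random sample of them is of no use. We will sum exactly over all chains for such a root, and use short chains for the other roots. The difficulty is that the two kinds of switches interfere.

Throughout this section, fix $\epsilon>0$ and a sequence of pairs $(G,\lambda)$ with $n\to\infty$, with $\Col(\lambda)\ne\emptyset$, and with $\lambda_i-\lambda_{i+2}\ge\epsilon n$ for $i\le k-2$. Then $k\le2/\epsilon+2$. Pass to a subsequence along which $k$ is constant and each $\lambda_i/n$ converges. At most two indices have the same limit, and two that do form a \emph{pair} $P=\{i,i+1\}$. Put $\alpha_P=\alpha_{i,i+1}$ and $s_P=\lambda_i-\lambda_{i+1}$. Passing to a further subsequence, we may assume that each $s_P$ is constant or tends to infinity. In the first case call $P$ \emph{tight}.

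Let $\Phi'$ consist of the roots other than the $\alpha_P$. A root of $\Phi'$ \emph{involves} $P$ if one of its indices lies in $P$. Replacing that index by the other element of $P$ gives another root of $\Phi'$, its \emph{mirror image} at $P$.

Choose $0<\delta<1$ smaller than $\lim(\lambda_i-\lambda_j)/n$ for all $\alpha_{ij}\in\Phi'$, and set $L=\lceil2/\delta\rceil$ and $c=2kL$. All colorings below have weight at bounded distance from $\lambda$. For large $n$, Lemma~\ref{lem:short}(a) shows that they satisfy
\begin{equation}\label{eq:r}
U_\alpha(\kappa)\ge\frac{\delta n}2,\qquad r_\alpha(\kappa):=\frac{D_\alpha(\kappa)}{U_\alpha(\kappa)}\le1-\frac\delta2\qquad(\alpha\in\Phi').
\end{equation}
Let $b_P(\kappa)$ be the number of odd $\alpha_P$-chains of $\kappa$, of any length, and define
\[
h(\kappa)=\prod_P\frac1{b_P(\kappa)+s_P+2}.
\]
Different pairs are disjoint, so $h$ is constant on each $\alpha_P$-class. For a set $A$ of colorings, write $h(A)=\sum_{\kappa\in A}h(\kappa)$. For a list $S$ of roots in $\Phi'$, repetitions allowed, put
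\[
H(S)=h\bigl(\Col(\lambda+S)\bigr),\qquad H=H(\emptyset)>0,\qquad r_S=\prod_{\alpha\in S}r_\alpha .
\]

\subsection{Routes}

To \emph{raise} a coloring by $\alpha\in\Phi'$ is to switch a short negative $\alpha$-chain, and to \emph{lower} it is to switch a short positive one. Fix a sequence of $q$ instructions of the form ``raise by $\alpha$'' or ``lower by $\alpha$''. A \emph{route} is a way of carrying them out in order, starting from a coloring in $\Col(\lambda)$.

By Lemma~\ref{lem:short}(b), each of $U_\alpha$, $D_\alpha$ and $b_P$ changes by at most $cq$ along a route. So the number of routes starting at $\kappa$ is
\begin{equation}\label{eq:out}
\prod_{\text{raise by }\alpha}D_\alpha(\kappa)\prod_{\text{lower by }\alpha}U_\alpha(\kappa)+O(n^{q-1}).
\end{equation}
Raising and lowering undo each other. Thus, if some route leads from $\kappa$ to $\kappa'$, the number of routes ending at $\kappa'$ is
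\begin{equation}\label{eq:in}
\prod_{\text{raise by }\alpha}U_\alpha(\kappa)\prod_{\text{lower by }\alpha}D_\alpha(\kappa)+O(n^{q-1}).
\end{equation}

The function $h$ is nearly constant along a route unless some $b_P$ is small. The next lemma shows that this case can be ignored.

\begin{lem}\label{lem:rare}
If $\alpha\in\Phi'$ involves $P$ and $B\geq 1$ is fixed, then
\[
\sum_{\kappa\in\Col(\lambda),\ b_P(\kappa)\le B}h(\kappa)\,r_\alpha(\kappa)=o(H).
\]
\end{lem}

\begin{proof}
Since $b_P\ge s_P$ on $\Col(\lambda)$, we may assume that $P$ is tight. Write $s=s_P$, and let $\alpha'$ be the mirror image of $\alpha$ at $P$. Fix $\eta>0$ and set
\[
A=\{\kappa\in\Col(\lambda): b_P(\kappa)\le B,\ r_\alpha(\kappa)\ge\eta,\ r_\alpha(\kappa)\ge r_{\alpha'}(\kappa)\}.
\]
It suffices to show that $h(A)=o(H)$. Indeed, the same then holds with $\alpha$ and $\alpha'$ exchanged, and the colorings in neither set contribute at most $\eta H$ to the sum.

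Fix an integer $q>s$, and consider routes that raise $q$ times by $\alpha$ and then lower $q$ times by $\alpha'$. By \eqref{eq:r} and \eqref{eq:out}, the number starting at $\kappa\in A$ is $(1+o(1))(D_\alpha U_{\alpha'})^q$, and this has order $n^{2q}$. Moreover $U_\alpha D_{\alpha'}\le D_\alpha U_{\alpha'}$ on $A$. So by \eqref{eq:in}, if a route leads from $\kappa\in A$ to $\kappa'$ and $n$ is large, then at most twice as many routes end at $\kappa'$ as start at $\kappa$.

Let each $\kappa\in A$ spread a unit of mass equally over the routes starting at it. Each endpoint $\kappa'$ receives mass at most $2$, and $h(\kappa)\le(1+cq)^kh(\kappa')$ along each route. As $\alpha-\alpha'=\pm\alpha_P$, we obtain $h(A)\le2(1+cq)^kh(A')$, where
\[
A'=\{\kappa'\in\Col(\lambda\pm q\alpha_P): b_P(\kappa')\le B+2cq\}.
\]

Now compare $A'$ with $\Col(\lambda)$ inside an $\alpha_P$-class that meets $A'$ and has $b$ odd chains. By \eqref{eq:ratio}, $\beta(b,\sigma+2)\le e^{-\sigma/b}\beta(b,\sigma)$ for $\sigma\ge0$. Since $\beta(b,\cdot)$ is even and $|s\pm2q|\ge s+2(q-s)$,
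\[
\beta(b,s\pm2q)\le e^{-(q-s)(q-s-1)/b}\,\beta(b,s).
\]
Summing over classes gives
\[
\limsup_{n\to\infty}\frac{h(A)}{H}\le2(1+cq)^k\exp\Bigl(-\frac{(q-s)(q-s-1)}{B+2cq}\Bigr).
\]
The constant $c$ does not depend on $q$, so the right side tends to $0$ as $q\to\infty$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $S$ be a fixed list of roots in $\Phi'$.
\begin{enumerate}[(a)]
\item If a root of $S$ involves $P$ and $B$ is fixed, then
\[
h\bigl(\{\kappa'\in\Col(\lambda+S):b_P(\kappa')\le B\}\bigr)=o(H).
\]
\item $H(S)=\sum_{\kappa\in\Col(\lambda)}h(\kappa)r_S(\kappa)+o(H)$. In particular, $H(S)=O(H)$.
\item If $S'$ is obtained from $S$ by replacing one root by its mirror image at a tight pair, then $H(S')=H(S)+o(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider routes that raise by the roots of $S$ in turn. By \eqref{eq:r}, every $\kappa'\in\Col(\lambda+S)$ is the end of a route. Let it spread a unit of mass equally over the routes ending at it. By \eqref{eq:r}, \eqref{eq:out} and \eqref{eq:in}, the routes starting at $\kappa\in\Col(\lambda)$ then have total mass $r_S(\kappa)+O(1/n)$. Along every route $h(\kappa')=O(h(\kappa))$.

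If $b_P(\kappa')\le B$, then $b_P(\kappa)\le B+c|S|$. Since $r_S\le r_\alpha$ for each $\alpha\in S$, Lemma~\ref{lem:rare} gives (a).

For (b), call $P$ involved if some root of $S$ involves it. If $P$ is not involved, then $b_P$ is constant along a route. Hence $h(\kappa')=(1+O(1/B))h(\kappa)$ whenever $b_P(\kappa)>B$ for all involved $P$. By Lemma~\ref{lem:rare}, the remaining $\kappa$ contribute $o(H)$ to both $H(S)$ and $\sum h\,r_S$. These two sums therefore differ by $O(H/B)+o(H)$, where the first implied constant is independent of $B$. Let $B\to\infty$.

In (c), the weights $\lambda+S$ and $\lambda+S'$ differ by $\pm\alpha_P$, and their two entries in $P$ have bounded difference because $P$ is tight. By \eqref{eq:ratio}, an $\alpha_P$-class with more than $B$ odd chains contains the two weights equally often, up to a factor $1+O(1/B)$. The other classes contribute $o(H)$ by (a). Again let $B\to\infty$.
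\end{proof}

\subsection{The alternating sum}

For a list $S$ of roots in $\Phi'$ and a pair $P=\{i,i+1\}$, define $t_P(S)$ by
\[
(\lambda+S)_i-(\lambda+S)_{i+1}=s_P+t_P(S).
\]
Each root involving $P$ contributes $\pm1$ to $t_P(S)$, and its mirror image at $P$ contributes the opposite. Put
\[
a(S)=[x^{\lambda+S}]\,X_G(x_1,\dots,x_k)\prod_P(1-x^{-\alpha_P}),\qquad C=\prod_P2(s_P+1).
\]

\begin{lem}\label{lem:a}
For every fixed list $S$ of roots in $\Phi'$,
\[
\frac{a(S)}{C}=H(S)\prod_{P\text{ tight}}\Bigl(1+\frac{t_P(S)}{s_P+1}\Bigr)+o(H).
\]
\end{lem}

\begin{proof}
Write $\sigma_P=s_P+t_P(S)$, and suppose first that all $\sigma_P\ge-1$. Group the colorings into orbits under switching $\alpha_P$-chains for all $P$. The switches for different pairs are independent, so \eqref{eq:ratio} gives
\[
a(S)=\sum_{\kappa\in\Col(\lambda+S)}\ \prod_P\frac{2(\sigma_P+1)}{b_P(\kappa)+\sigma_P+2}.
\]
If no root of $S$ involves $P$, then $\sigma_P=s_P$. Otherwise the ratio $(b_P+s_P+2)/(b_P+\sigma_P+2)$ is bounded, since $b_P\ge|\sigma_P|$, and it is $1+O(1/B)$ when $b_P>B$. By Lemma~\ref{lem:transport}(a) and (b),
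\[
\frac{a(S)}C=H(S)\prod_P\frac{\sigma_P+1}{s_P+1}+o(H).
\]
The factors for pairs that are not tight tend to $1$, which proves the lemma in this case.

Now suppose that $\sigma_P\le-2$ for some $P=\{i,i+1\}$, necessarily tight when $n$ is large. At least $-\sigma_P$ roots of $S$ contribute $-1$ to $t_P(S)$. Replace $-\sigma_P-1$ of them by their mirror images at $P$. This negates $\sigma_P+1$ and fixes $\sigma_{P'}$ for every other pair $P'$. It also negates $a(S)$, because $x_i(1-x^{-\alpha_P})X_G$ is antisymmetric in $x_i$ and $x_{i+1}$. By Lemma~\ref{lem:transport}(c) it changes $H(S)$ by $o(H)$. Doing this for each such $P$ reduces the claim to the first case.
\end{proof}

\begin{thm}\label{thm:pairs}
For each $\epsilon>0$ there is an $n_0$ with the following property. Let $\lambda\vdash n\ge n_0$ satisfy $\lambda_i-\lambda_{i+2}\ge\epsilon n$ for $1\le i\le\ell(\lambda)-2$, and let $G$ be claw-free. Then $[s_\lambda]X_G\ge0$, with equality if and only if $[m_\lambda]X_G=0$.
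\end{thm}

\begin{proof}
The case $[m_\lambda]X_G=0$ is Lemma~\ref{lem:nice}. So if the theorem fails, there is a sequence as above with $[s_\lambda]X_G\le0$ throughout.

For $\alpha\in\Phi'$, obtain $\bar\alpha\in\Phi'$ by replacing each index that lies in a tight pair by the smaller element of that pair. By \eqref{eq:alternant}, $[s_\lambda]X_G=\sum_{S\subseteq\Phi'}(-1)^{|S|}a(S)$. Lemma~\ref{lem:a} and Lemma~\ref{lem:transport}(c) and (b) turn this into
\[
\frac{[s_\lambda]X_G}{C}=\sum_{\kappa\in\Col(\lambda)}h(\kappa)\sum_{S\subseteq\Phi'}\ \prod_{\alpha\in S}\bigl(-r_{\bar\alpha}(\kappa)\bigr)\prod_{P\text{ tight}}\Bigl(1+\frac{t_P(S)}{s_P+1}\Bigr)+o(H).
\]
Exchanging the two indices of a tight pair $P$ permutes the subsets $S\subseteq\Phi'$. It preserves the product over $\alpha\in S$, negates $t_P(S)$, and fixes every other $t_{P'}(S)$. Averaging over the group generated by these exchanges replaces the last product by $1$. Thus, by \eqref{eq:r},
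\[
\frac{[s_\lambda]X_G}{C}=\sum_{\kappa\in\Col(\lambda)}h(\kappa)\prod_{\alpha\in\Phi'}\bigl(1-r_{\bar\alpha}(\kappa)\bigr)+o(H)\ge\bigl((\delta/2)^K-o(1)\bigr)H.
\]
This is positive for large $n$, a contradiction.
\end{proof}

\section{Schur coefficients of particular line graphs}\label{sec:negative}

The \emph{line graph} of a multigraph has the edges as its vertices, two being adjacent if they share an endpoint. Line graphs are claw-free.

\subsection{Rectangles}

\begin{defn}
For $r\ge4$, let $a=\lfloor r/2\rfloor$ and $b=\lceil r/2\rceil$. The multigraph $\Gamma_r$ consists of a cycle $v_1v_2v_3v_4$ and six further vertices $w_1,w_2,w_3,w_4,z_1,z_3$, together with
\begin{itemize}
\item $r-2$ parallel edges $v_iw_i$ and one edge $w_iz_i$, for $i=1,3$;
\item $a-1$ parallel edges $v_2w_2$, and $b-1$ parallel edges $v_4w_4$.
\end{itemize}
It has $10$ vertices and $3r$ edges. Let $G_r$ be its line graph.
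\end{defn}

The graph $G_4$ is the counterexample of \cite{MM,prajapati}, with coefficient $-64$. Infinite families extending it appear in \cite{WZZ}. We give a direct calculation for the family needed here, and do not claim that these graphs are new.

\begin{lem}\label{lem:rectangle}
$[s_{(3^r)}]X_{G_r}<0$ for all $r\ge4$.
\end{lem}

\begin{proof}
Work in $r$ variables. Let the edges $v_4v_1,v_1v_2,v_2v_3,v_3v_4$ have colors $c_1,c_2,c_3,c_4$, which form a proper coloring of the $4$-cycle $C_4$ on $\{1,2,3,4\}$. The edges $v_1w_1$ must use all colors other than $c_1,c_2$, and then $w_1z_1$ has color $c_1$ or $c_2$. The same holds at $v_3$. The edges $v_2w_2$ use any $a-1$ colors other than $c_2,c_3$, and similarly at $v_4$. Put
\begin{align*}
E_q(y,y')&=\sum_{j=0}^q(-1)^jh_j(y,y')\,e_{q-j},\\
Q(y_1,\dots,y_4)&=(y_1+y_2)(y_3+y_4)\,E_{a-1}(y_2,y_3)\,E_{b-1}(y_4,y_1).
\end{align*}
For $i\ne j$, $E_q(x_i,x_j)$ is $e_q$ in the variables other than $x_i,x_j$. Hence
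\[
X_{G_r}=(r-2)!^2\,(a-1)!\,(b-1)!\;e_r^2\,F,\qquad F=\sum_{c\text{ proper}}Q(x_{c_1},x_{c_2},x_{c_3},x_{c_4}),
\]
and we must show that $[s_{(1^r)}]F<0$. This coefficient is $\varphi(F)$, where $\varphi:\Lambda\to\QQ$ is the ring homomorphism with $\varphi(e_j)=1$ for all $j$.

By inclusion-exclusion over the sets $J$ of edges of $C_4$, for any exponents $\nu_i\ge0$,
\[
\sum_{c\text{ proper}}\ \prod_ix_{c_i}^{\nu_i}=\sum_J(-1)^{|J|}\prod_{T}p_{\sum_{i\in T}\nu_i}.
\]
Here $T$ runs over the components of the spanning subgraph with edges $J$, and $p_0=r$. For all $j\ge0$ we have $\varphi(p_j)=(r+1)\,0^j-(-1)^j$. So, after applying $\varphi$, each component either gives its variables the value $0$, with weight $r+1$, or the value $-1$, with weight $-1$. Let $I$ be the set of indices given the value $-1$, and let $y_I\in\{0,-1\}^4$ be the corresponding point. Summing over $J$ with $I$ fixed, Whitney's expansion of the chromatic polynomial $\chi$ gives
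\[
\varphi(F)=\sum_{I\subseteq\{1,2,3,4\}}\chi_{C_4[I]}(-1)\;\chi_{C_4[I^c]}(r+1)\;\varphi(Q)(y_I).
\]

The value of $\varphi(E_{q-1})$ is $1$, $q$ or $\binom{q+1}2$ when $0$, $1$ or $2$ of its arguments are $-1$. Only sets $I$ meeting both $\{1,2\}$ and $\{3,4\}$ contribute:
\[
\begin{array}{c|c}
I&\text{total contribution}\\ \hline
\{2,3\},\ \{1,4\}&r(r+1)\bigl(a(a+1)+b(b+1)\bigr)\\
\{1,3\},\ \{2,4\}&2(r+1)^2ab\\
|I|=3&-8(r+1)(r+2)ab\\
|I|=4&14\,ab(a+1)(b+1)
\end{array}
\]
With $R=r(r+1)$ and $s=ab$, the sum is $R^2-8Rs+14s^2=(R-4s)^2-2s^2$. Now $R-4s$ equals $r$ for even $r$ and $r+1$ for odd $r$. In both cases it lies between $0$ and $s$ when $r\ge4$, so $\varphi(F)<0$.
\end{proof}

\subsection{Repeated parts}

\begin{thm}\label{thm:bad}
Suppose that $\lambda_{p+1}=\dots=\lambda_{p+r}$ with $r\ge4$, that $\lambda_{p+r}-\lambda_{p+r+1}\ge3$, and that either $p=0$ or $\lambda_p-\lambda_{p+1}\ge7$. Then $[s_\lambda]X_G<0$ for the line graph $G$ of some bipartite multigraph.
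\end{thm}

\begin{proof}
The hypotheses say that $\rho=\lambda-(10^p,3^r)$ is a partition with no column of length strictly between $p$ and $p+r$. Attach $p$ new pendant edges to each of the ten vertices of $\Gamma_r$, and let $G'$ be the line graph of the result. Let $G$ be the disjoint union of $G'$ and one clique of size $q$ for each column of $\rho$ of length $q$. Cliques are line graphs of stars, so $G$ is the line graph of a bipartite multigraph. It has $|\lambda|$ vertices.

A color class has at most $10$ vertices in $G'$. If it has exactly $10$, they are all new pendant edges, since an edge of $\Gamma_r$ covers two of the ten old vertices. The colors $1,\dots,t$ cover at most $\rho_1+\dots+\rho_t$ vertices of the cliques. It follows that
\begin{equation}\label{eq:face}
\#\{v:\kappa(v)\le t\}\le\lambda_1+\dots+\lambda_t\qquad\text{if }t\le p\text{ or }t\ge p+r.
\end{equation}
For $\kappa\in\Col(\lambda+S)$, the left side exceeds the right by the number of $\alpha_{ij}\in S$ with $i\le t<j$. So $\Col(\lambda+S)$ is empty unless all roots of $S$ have both indices in $\{p+1,\dots,p+r\}$.

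For such $S$, equality holds throughout \eqref{eq:face}. This forces each clique of size $q$ to use the colors $1,\dots,q$, the new pendant edges at each vertex to use the colors $1,\dots,p$, and the edges of $\Gamma_r$ to use only the colors $p+1,\dots,p+r$. Conversely, proper colorings of these pieces with these colors always combine to a proper coloring of $G$. Comparing \eqref{eq:alternant} for $G$ and for $G_r$ gives
\[
[s_\lambda]X_G=p!^{10}\prod_j\rho'_j!\cdot[s_{(3^r)}]X_{G_r},
\]
where the $\rho'_j$ are the column lengths of $\rho$. This is negative by Lemma~\ref{lem:rectangle}.
\end{proof}

\section{Random partitions}\label{sec:random}

It remains to see how often the hypotheses of Theorems~\ref{thm:gaps} and \ref{thm:bad} hold. In this section $k$ is an upper bound on the number of parts, and $p(n,k)$ is the number of partitions of $n$ with at most $k$ parts. Such a partition is determined by its gaps $g_i=\lambda_i-\lambda_{i+1}$ for $1\le i\le k$, which are arbitrary nonnegative integers with $\sum_i ig_i=n$.

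\subsection{Few parts}

\begin{proof}[Proof of Theorem~\ref{thm:D}(a)]
We may assume that $k\ge2$, since $[s_{(n)}]X_G=[m_{(n)}]X_G$. Let $T=\binom{k+1}2$. Sorting weak compositions of $n$ gives the first of the bounds
\[
n^{k-1}\le k!\,(k-1)!\;p(n,k)\le(n+T)^{k-1}.
\]
The second follows by adding $(k,k-1,\dots,1)$ to a partition and permuting its parts, which gives $k!$ distinct compositions of $n+T$.

Let $g=\lceil50kn^{3/4}(\log2n)^{1/4}\rceil$. There are $p(n-gT,k)$ partitions with all $g_i\ge g$, and they are good by Theorem~\ref{thm:gaps}. Their proportion is at least
\[
\Bigl(\frac{n-gT}{n+T}\Bigr)^{k-1}\ge1-\frac{k(g+1)T}n=1-O\bigl(k^4n^{-1/4}\log n\bigr),
\]
which tends to $1$.
\end{proof}

\subsection{Many parts}

We use the conditioning method of Fristedt \cite{fristedt}. For $t>0$, let $g_1,\dots,g_k$ be independent with $\PP_t(g_i\ge j)=e^{-tij}$, and put $W=\sum_iig_i$. Conditioned on $W=n$, these are the gaps of a uniform partition of $n$ with at most $k$ parts. Let $l=\min(k,\lfloor\sqrt n\rfloor)$.

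\begin{lem}\label{lem:condition}
For large $n$ there is a $t$ with $l/(100n)\le t\le4l/n$ and $\PP_t(W=n)\ge c_0n^{-4}$, where $c_0>0$ is an absolute constant.
\end{lem}

\begin{proof}
Let $f(t)=\PP_t(W\le n)$. We have $\EE_tW=\sum_{i\le k}i/(e^{ti}-1)\le\min(k/t,2/t^2)$. At $t=4l/n$ this is at most $n/4$, so $f(t)\ge3/4$ by Markov's inequality.

At $t=l/(100n)$, each $i\le l$ satisfies $ig_i\ge10n/l$ with probability at least $e^{-t(10n/l+i)}\ge e^{-0.11}\ge0.89$. By Markov's inequality, with probability at least $3/4$ this holds for at least half of these $i$, and then $W>n$. So $f(t)\le1/4$ here. By the mean value theorem, $f'(t)\ge1$ for some $t$ in the stated range when $n$ is large.

Write $\pi(j)=\PP_t(W=j)$, and let $\sigma_d\le d^2$ be the sum of the divisors of $d$ that are at most $k$. Logarithmic differentiation of $\prod_{i\le k}(1-z^i)^{-1}$ gives $j\pi(j)=\sum_d\sigma_de^{-td}\pi(j-d)$ and $\EE_tW=\sum_d\sigma_de^{-td}$. Hence
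\[
f'(t)=\sum_{j\le n}(\EE_tW-j)\,\pi(j)=\sum_{d\ge1}\sigma_de^{-td}\,\PP_t(n-d<W\le n).
\]
Since $p(j,k)$ is nondecreasing in $j$, we have $\pi(j)\le e^{t(n-j)}\pi(n)$ for $0\le j\le n$. Using $1/t\le100n$, we conclude that
\[
1\le f'(t)\le\pi(n)\sum_{d\ge1}d^3e^{-t\max(d-n,0)}=\pi(n)\cdot O(n^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(b)]
Take $t$ from Lemma~\ref{lem:condition}. By Theorem~\ref{thm:bad}, a partition is bad if for some $i$ with $l/2\le i\le l-4$,
\[
g_i\ge7,\qquad g_{i+1}=g_{i+2}=g_{i+3}=0,\qquad g_{i+4}\ge3.
\]
For $l/2\le j\le l$ we have $l^2/(200n)\le tj\le4$. So each of these events has $\PP_t$-probability at least $c_1(l^2/n)^3$, with $c_1>0$ absolute. At least $l/10-2$ of them involve disjoint sets of gaps, and are therefore independent. Thus, for an absolute $c_2>0$, the probability that a uniform partition is good is at most
\[
c_0^{-1}n^4\exp\bigl(-c_2\,l^7/n^3\bigr).
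\]
When $k\ge n^{3/7+\epsilon}$, the quantity $l^7/n^3$ grows at least as fast as a positive power of $n$, and so this bound tends to $0$.
\end{proof}

\end{document}
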